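\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\Dz}{\mathbb{D}^0}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
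\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The Euler system as a vanishing dissipation limit:\\ fixed Prandtl number and Kato's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the convergence of weak solutions of the Navier--Stokes--Fourier system to a $C^1$ solution of the Euler system in a bounded domain. For the complete slip condition we prove convergence, with a rate, in a parameter range that includes a fixed Prandtl number and the absence of radiation. Along the viscosity--radiation path of Feireisl, Klingenberg and Markfelder, the heat conductivity may vanish at any speed. For the no--slip condition we show that Kato's hypothesis on the viscous stress is sufficient by itself, provided the pressure grows at least cubically at large densities. Nothing is assumed about the density or the momentum in the boundary layer. For isentropic flows with $\gamma\ge 3$, Kato's original criterion is both necessary and sufficient.
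\end{abstract}

\section{Introduction}\label{i}

An inviscid gas of density $\vr$, velocity $\vu$ and internal energy $e$, filling a bounded domain $\Omega\subset R^3$ with outer normal $\vn$, obeys the \emph{Euler system}
\begin{equation}\label{i1}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=0,\\
\partial_t\Big(\tfrac12\vr|\vu|^2+\vr e\Big)+\Div\Big[\Big(\tfrac12\vr|\vu|^2+\vr e+p\Big)\vu\Big]&=0,
\qquad \vu\cdot\vn|_{\partial\Omega}=0 .
\end{aligned}
\end{equation}
The model case is the polytropic law
\begin{equation}\label{i2}
p=(\gamma-1)\vr e,\qquad \gamma>1.
\end{equation}
This law does not single out a temperature $\vt$. To add heat conduction one has to select a complete \emph{equation of state} (EOS), that is, functions $p,e$ and an entropy $s$ of the variables $(\vr,\vt)$ linked by Gibbs' relation
\begin{equation}\label{i3}
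\vt\,\mathrm{d}s=\mathrm{d}e+p\,\mathrm{d}(1/\vr).
\end{equation}
Then \eqref{i1} is the formal limit, as $(\mu,\kappa,a)\to0$, of the \emph{Navier--Stokes--Fourier system}
\begin{equation}\label{i4}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\big(p+\tfrac a3\vt^4\big)&=\mu\Div\Sv,\\
\partial_t\big(\vr s+\tfrac{4a}3\vt^3\big)+\Div\Big[\big(\vr s+\tfrac{4a}3\vt^3\big)\vu-\kappa\frac{\widetilde\kappa(\vt)}{\vt}\nabla\vt\Big]&=\sigma .
\end{aligned}
\end{equation}
The parameters $\mu>0$, $\kappa>0$ and $a\ge0$ measure viscosity, heat conductivity and radiation, and
\[
\Sv=2\widetilde\mu(\vt)\Dz\vu+\widetilde\eta(\vt)\Div\vu\,\mathbb I,\qquad
\Dz\vu=\frac{\nabla\vu+\nabla^t\vu}2-\frac13\Div\vu\,\mathbb I,
\]
\[
\sigma=\frac{\mu}{\vt}\,\Sv:\nabla\vu+\kappa\frac{\widetilde\kappa(\vt)}{\vt^2}|\nabla\vt|^2 .
\]
The wall is thermally insulated. The velocity satisfies either the \emph{complete slip} condition
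\begin{equation}\label{i5}
\vu\cdot\vn|_{\partial\Omega}=0,\qquad(\Sv\vn)\times\vn|_{\partial\Omega}=0,
\end{equation}
or the \emph{no--slip} condition
\begin{equation}\label{i6}
\vu|_{\partial\Omega}=0.
\end{equation}

The limit was studied for weak solutions by Feireisl \cite{Fei} and by Wang and Zhu \cite{WZ1}. The work closest to ours is that of Feireisl, Klingenberg and Markfelder \cite{FKM}. Given a $C^1$ solution of \eqref{i1}, \eqref{i2}, they construct an EOS for which weak solutions of \eqref{i4}, \eqref{i5} converge to it, provided $\widetilde\mu\approx1+\vt^\alpha$, $\widetilde\kappa\approx1+\vt^3$, and
\begin{equation}\label{i7}
\tfrac13\le\alpha\le1,\qquad a\approx\mu^{\frac4{1+\alpha}},\qquad \kappa\,a^{-\frac34}\to0 .
\end{equation}
This ties the radiation to the viscosity. It also forces $\kappa=o(\mu^{3/2})$, so the Prandtl number, which is proportional to $\mu/\kappa$, must blow up. The scaling $\kappa\approx\mu$ has been treated in other settings, for instance by Wang \cite{Wang} for strong solutions with regular data, and by Feireisl and Neves \cite{FeNe} for planar rarefaction waves with $\widetilde\kappa\approx1+\vt^\beta$, $\beta>6$.

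Under \eqref{i6}, Kato \cite{Kato} proved that incompressible flows converge if and only if the dissipation vanishes in a layer of width proportional to $\mu$. Schr\"oder and Wiedemann \cite{SW} obtained the same criterion for inhomogeneous incompressible fluids. The compressible versions, due to Sueur \cite{Sue}, Bardos and Nguyen \cite{BN}, Wang and Zhu \cite{WZ1,WZ2}, and \cite{FKM}, place further hypotheses on the solutions in the layer. For example, \cite[Theorem 3.4]{FKM} requires both
\begin{equation}\label{i8}
\mu\int_0^T\!\!\int_{\{d<\mu\}}|\Sv|^2\dx\dt\to0
\end{equation}
and
\begin{equation}\label{i9}
\mu\int_0^T\!\!\int_{\{d<\mu\}}\frac{\vr|\vu|^2+\vr^2|\vu\cdot\nabla d|^2}{d^2}\dx\dt\to0,
\qquad d(x)=\operatorname{dist}(x,\partial\Omega).
\end{equation}
Such terms follow from Hardy's inequality if the density is uniformly bounded, see \cite{BN}, but no such bound is known for weak solutions. Hypotheses on the momentum or the density also appear in the recent works \cite{BNR,LTT} on related models.

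We improve the results of \cite{FKM} for both boundary conditions.
\begin{itemize}
\item The last restriction in \eqref{i7} can be deleted. Moreover, for any $0\le\alpha\le1$, convergence holds throughout the region
\[
a^{1+\frac\alpha4}\kappa^{-1}\lesssim\mu\lesssim\kappa^{\frac{1+\alpha}3},
\]
which contains $\kappa\approx\mu$, $0\le a\lesssim\mu^{8/(4+\alpha)}$. The convergence is uniform in time, comes with a rate, and holds for a general class of EOS.
\item If $\vr^3\lesssim1+p$, then \eqref{i8} alone implies convergence, and \eqref{i9} can be deleted. This covers the EOS of \cite{FKM} for $\gamma\ge3$. It covers Euler solutions with any $\gamma>1$ if that EOS is stiffened at densities which the Euler solution never attains.
\end{itemize}

We use the relative energy method of Dafermos \cite{Daf}, in the form given by Feireisl and Novotn\'y \cite{FN1}. For the first result, powers of the temperature are absorbed by the thermal dissipation, as in \cite{FeNe}. The small factor needed here is supplied by the measure of the hot region. The second result has two ingredients. The normal component of the momentum equation bounds the mean pressure in the layer. Kato's corrector is then made to depend on the weak solution: it is switched off on those space--time Whitney cells where the density or the dissipation is large. A space--time partition adapted to the dissipation was used by Vasseur and Yang \cite{VY} to estimate the boundary vorticity of incompressible flows.

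Section \ref{p} collects the hypotheses and tools, and Section \ref{r} states the results. The dissipative and radiative errors are estimated in Section \ref{c}. Section \ref{C} contains the convergence proofs, including the analysis of the boundary layer.

\section{Preliminary material}\label{p}

We write $A\lesssim B$ for $A\le cB$, and $A\approx B$ if also $B\lesssim A$. Constants may depend on $\Omega$, $T$, the constitutive functions, the Euler solution, and the numbers $L$, $\lambda$ of Section \ref{r}. They never depend on $\mu,\kappa,a$ or on the weak solution.

\subsection{Transport coefficients}

The functions $\widetilde\mu,\widetilde\eta,\widetilde\kappa$ are continuous and, for some $0\le\alpha\le1$,
\[
\widetilde\mu(\vt)\approx1+\vt^\alpha,\qquad0\le\widetilde\eta(\vt)\lesssim1+\vt^\alpha,\qquad\widetilde\kappa(\vt)\approx1+\vt^3 .
\]
Since $\Sv:\nabla\vu=2\widetilde\mu|\Dz\vu|^2+\widetilde\eta|\Div\vu|^2$ and $|\Sv|^2=4\widetilde\mu^2|\Dz\vu|^2+3\widetilde\eta^2|\Div\vu|^2$, we have
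\begin{equation}\label{p1}
|\Dz\vu|\lesssim|\Sv|,\qquad
\mu|\Sv|^2\lesssim(1+\vt^{1+\alpha})\sigma,\qquad
\mu\vt^{\alpha-1}|\Dz\vu|^2+\kappa|\nabla\vt^{3/2}|^2\lesssim\sigma .
\end{equation}

\subsection{Equation of state}

An EOS is called \emph{admissible} if $p,e,s\in C^{1,1}_{\rm loc}((0,\infty)^2)$ satisfy \eqref{i3}, $p\ge0$, $e\ge0$, $\partial_\vr p>0$, $\partial_\vt e>0$, and, for some $\gamma>1$,
\begin{equation}\label{p2}
\vr^\gamma+\vr\vt\lesssim1+p\lesssim1+\vr e,\qquad\vr s^2\lesssim1+\vr e .
\end{equation}
We set $p=\vr e=\vr s=0$ where $\vr=0$. For $b=0$, the next example is the EOS constructed in \cite[Lemma 2.1]{FKM}, normalized as in \cite{FeNe}.

\begin{Lemma}\label{Leos}
Let $\gamma>1$, $Z_*>0$, $\vr_*>0$, $b\ge0$. Put $Z=\vr\vt^{-1/(\gamma-1)}$ and
\[
P(Z)=\begin{cases}Z,&Z\le Z_*,\\ \frac{Z_*}{\gamma}\big(\gamma-1+(Z/Z_*)^\gamma\big),&Z>Z_*,\end{cases}
\qquad
S(Z)=\begin{cases}1-\log(Z/Z_*),&Z\le Z_*,\\ Z_*/Z,&Z>Z_*.\end{cases}
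\]
Then
\begin{equation}\label{p3}
p=\vt^{\frac\gamma{\gamma-1}}P(Z)+b(\vr-\vr_*)_+^2(2\vr+\vr_*),\quad
\vr e=\frac{\vt^{\frac\gamma{\gamma-1}}P(Z)}{\gamma-1}+b(\vr-\vr_*)_+^3,\quad s=S(Z)
\end{equation}
is an admissible EOS, and $p=\vr\vt=(\gamma-1)\vr e$ for $Z\le Z_*$, $\vr\le\vr_*$. If $b=0$, then \eqref{i2} holds everywhere. If $\gamma\ge3$ or $b>0$, then $\vr^3\lesssim1+p$.
\end{Lemma}

\begin{proof}
The functions $P,S$ belong to $C^{1,1}_{\rm loc}(0,\infty)$, and $(\gamma-1)Z^2S'=ZP'-\gamma P$. This is \eqref{i3} for $b=0$. The contributions $p_b,e_b$ of the terms containing $b$ depend on $\vr$ only and satisfy $p_b=\vr^2e_b'$, $p_b'\ge0$, and $p_b\lesssim1+\vr e_b$. Hence \eqref{i3} holds, $\partial_\vr p>0$, and $\partial_\vt e=-ZS'/(\gamma-1)>0$. Finally, $P(Z)\gtrsim Z+Z^\gamma$ and $0\le s\lesssim1+|\log\vr|+\log^+\vt$, which gives \eqref{p2}. The other claims can be read off from \eqref{p3}.
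\end{proof}

\subsection{Weak solutions}

Let $q=8/(5-\alpha)$, and let $(\vr_0,\vt_0,\vu_0)$ be initial data of finite energy. For $\vv\in C^1([0,T]\times\overline\Omega;R^3)$ we define the momentum defect
\[
\cF[\vv](\tau)=\int_0^\tau\!\!\int_\Omega\Big(\vr\vu\cdot\partial_t\vv+(\vr\vu\otimes\vu-\mu\Sv):\nabla\vv+\big(p+\tfrac a3\vt^4\big)\Div\vv\Big)\dx\dt-\Big[\int_\Omega\vr\vu\cdot\vv\dx\Big]_0^\tau .
\]
A \emph{weak solution} is a triple with $\vr\ge0$ and $\vt>0$ a.e.,
\[
\vu\in L^1(0,T;W^{1,q}(\Omega)),\qquad\log\vt,\ \vt^{3/2}\in L^2(0,T;W^{1,2}(\Omega)),
\]
such that for a.a.\ $\tau\in(0,T)$ the following relations hold, with finite integrals:
\begin{align}
\Big[\int_\Omega\vr\phi\dx\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\vr(\partial_t\phi+\vu\cdot\nabla\phi)\dx\dt,\label{w1}\\
\cF[\vv](\tau)&=0,\label{w2}\\
\Big[\int_\Omega\big(\vr s+\tfrac{4a}3\vt^3\big)\phi\dx\Big]_0^\tau&\ge\int_0^\tau\!\!\int_\Omega\big(\vr s+\tfrac{4a}3\vt^3\big)(\partial_t\phi+\vu\cdot\nabla\phi)\dx\dt\nonumber\\
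&\quad+\int_0^\tau\!\!\int_\Omega\Big(\sigma\phi-\kappa\frac{\widetilde\kappa}\vt\nabla\vt\cdot\nabla\phi\Big)\dx\dt,\label{w3}\\
\Big[\int_\Omega\big(\tfrac12\vr|\vu|^2+\vr e+a\vt^4\big)\dx\Big]_0^\tau&\le0 .\label{w4}
\end{align}
Here $\phi$ and $\vv$ are arbitrary $C^1$ functions on $[0,T]\times\overline\Omega$, with $\phi\ge0$ in \eqref{w3}. On $\partial\Omega$ we require $\vu\cdot\vn=\vv\cdot\vn=0$ in case \eqref{i5}, and $\vu=\vv=0$ in case \eqref{i6}. The weak solutions of \cite[Chapter 3]{FN2}, which are those used in \cite{FKM}, have these properties.

We shall use the Korn--Poincar\'e inequality \cite[Theorem 11.23]{FN2}. Let $O\subset R^3$ be a bounded Lipschitz domain, let $1<k<\infty$ and $\gamma>1$, and let $r\ge0$ satisfy $\int_Or\dx\ge m_0>0$, $\int_Or^\gamma\dx\le m_1$. Then, for all $\vv\in W^{1,k}(O;R^3)$,
\begin{equation}\label{korn}
\|\vv\|_{W^{1,k}(O)}\le c(O,k,\gamma,m_0,m_1)\Big(\|\Dz\vv\|_{L^k(O)}+\int_Or|\vv|\dx\Big).
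\end{equation}

\subsection{Relative energy}

Fix an admissible EOS. A \emph{strong Euler solution} is a solution $(\vr_E,\vt_E,\vu_E)\in C^1([0,T]\times\overline\Omega)$ of \eqref{i1} with $\min\vr_E>0$ and $\min\vt_E>0$. The subscript $E$ denotes evaluation at this solution. With $g=e-\vt s+p/\vr$, the relative energy of \cite{FN1} is
\[
E=\tfrac12\vr|\vu-\vu_E|^2+\vr e-\vt_E\,\vr s-\vr g_E+p_E .
\]
Choose a rectangle $\mathcal O=[\underline\vr,\overline\vr]\times[\underline\vt,\overline\vt]\subset(0,\infty)^2$ whose interior contains the range of $(\vr_E,\vt_E)$. We recall the standard coercivity estimate
\begin{equation}\label{p4}
E\gtrsim\vr|\vu-\vu_E|^2+\begin{cases}|\vr-\vr_E|^2+|\vt-\vt_E|^2,&(\vr,\vt)\in\mathcal O,\\ 1+\vr e,&(\vr,\vt)\notin\mathcal O.\end{cases}
\end{equation}
To check it under our hypotheses, let $H=\vr e-\vt_E\vr s$. The non-kinetic part of $E$ equals $p_E>0$ at $\vr=0$, and for $\vr>0$ it equals
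\[
\big[H(\vr,\vt)-H(\vr,\vt_E)\big]+\big[H(\vr,\vt_E)-\partial_\vr H(\vr_E,\vt_E)(\vr-\vr_E)-H(\vr_E,\vt_E)\big].
\]
By \eqref{i3}, $\partial_\vt H=\vr(1-\vt_E/\vt)\partial_\vt e$ and $\partial^2_\vr H(\vr,\vt_E)=\partial_\vr p(\vr,\vt_E)/\vr$. So both brackets are nonnegative, the bound in $\mathcal O$ holds, and $E\gtrsim1$ outside $\mathcal O$. By \eqref{p2}, $\vr+\vr|s|\lesssim(1+\vr e)^{(\gamma+1)/(2\gamma)}$. The exponent is less than one, so $\vr e\lesssim1+E$, and \eqref{p4} follows.

From \eqref{p2} and \eqref{p4} we obtain, for every $\ep>0$,
\begin{gather}
\vr^\gamma+p+\vr|s|\lesssim1+\vr|\vu|^2+\vr e\approx1+E,\qquad\vr|\vu|\le\ep E+c(\ep),\label{p5}\\
|\vr-\vr_E|+|\vr\vu-\vr_E\vu_E|+|\vr e-\vr_Ee_E|+|\vr s-\vr_Es_E|\lesssim\sqrt E+E.\label{p6}
\end{gather}
We set
\[
\cE(t)=\int_\Omega(E+a\vt^4)\dx,\qquad\cD(t)=\int_\Omega\sigma\dx,\qquad\omega=\cE_0+\mu+\kappa+a,
\]
where $\cE_0$ is the value of $\cE$ on the initial data.

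\section{Main results}\label{r}

Fix $L\ge1$. We assume that $(\mu,\kappa,a)$ satisfies at least one of the following two conditions:
\begin{align}
&0\le\alpha\le1,\qquad\mu\le L\kappa^{\frac{1+\alpha}3},\qquad a^{1+\frac\alpha4}\le L\mu\kappa;\tag{A}\label{A}\\
&\tfrac13\le\alpha\le1,\qquad L^{-1}\mu\le a^{\frac{1+\alpha}4}\le L\mu .\tag{B}\label{B}
\end{align}
Condition \eqref{B} is \eqref{i7} with the restriction on $\kappa$ removed. Condition \eqref{A} allows $\kappa\approx\mu$ and $a=0$.

\subsection{Unconditional convergence for the slip condition}

\begin{Theorem}[Unconditional convergence]\label{T1}
Let $\Omega\subset R^3$ be a bounded Lipschitz domain. Let the EOS be admissible, and let $(\vr_E,\vt_E,\vu_E)$ be a strong Euler solution on $[0,T]$. There are constants $\omega_0,C>0$ with the following property. If \eqref{A} or \eqref{B} holds, then every weak solution of \eqref{i4}, \eqref{i5} with $\omega\le\omega_0$ satisfies
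\[
\esssup_{(0,T)}\cE+\int_0^T\cD\dt\le C\,(\cE_0+\mu+\kappa+a).
\]
\end{Theorem}

\subsection{Conditional convergence for the no--slip condition}

Let $\Omega$ be of class $C^2$, and put $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$. There is $\delta_0>0$ such that $d\in C^2(\overline{\Omega_{\delta_0}})$, see \cite{Foote}, and $|\Omega_\delta|\lesssim\delta$. Fix $\vN\in C^1(\overline\Omega;R^3)$ equal to $\nabla d$ in $\Omega_{\delta_0}$, and write $u_N=\vu\cdot\vN$, $\vu_{\rm tan}=\vu-u_N\vN$. For a fixed $\lambda>0$ define
\[
\cK=\mu\int_0^T\!\!\int_{\Omega_{\lambda\mu}}|\Sv|^2\dx\dt .
\]

\begin{Theorem}[Kato's criterion]\label{T2}
Let $\Omega\subset R^3$ be a bounded $C^2$ domain. Let the EOS be admissible and satisfy
\begin{equation}\label{r1}
\vr^3\lesssim1+p(\vr,\vt),
\end{equation}
and let $(\vr_E,\vt_E,\vu_E)$ be a strong Euler solution on $[0,T]$. There are constants $\omega_0,C>0$ with the following property. If \eqref{A} or \eqref{B} holds, then every weak solution of \eqref{i4}, \eqref{i6} with $\omega+\sqrt\cK\le\omega_0$ satisfies
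\begin{equation}\label{r2}
\esssup_{(0,T)}\cE+\int_0^T\cD\dt\le C\big(\omega+\sqrt\cK\big).
\end{equation}
Conversely, if $\omega\le\omega_0$ and $\vt\le\vt^*$ in $(0,T)\times\Omega_{\lambda\mu}$, then
\begin{equation}\label{r3}
\cK\le c(\vt^*)\Big(\omega+\esssup_{(0,T)}\cE\Big)^{1/2}.
\end{equation}
\end{Theorem}

Without \eqref{r1} we still need a hypothesis on the convective term, but only where the density and the velocity are large simultaneously.

\begin{Theorem}[Conditional convergence, general EOS]\label{T3}
In the setting of Theorem \ref{T2}, omit \eqref{r1}. Let $(\vr_n,\vt_n,\vu_n)$ be weak solutions of \eqref{i4}, \eqref{i6}, with parameters satisfying \eqref{A} or \eqref{B}. Suppose that $\omega_n\to0$, $\cK_n\to0$, and that, for some $M>0$,
\begin{equation}\label{r4}
\frac1{\mu_n}\int_0^T\!\!\int_{\Omega_{\lambda\mu_n}}1_{\{\vr_n>M,\ |\vu_n|>M\}}\,\vr_n|\vu_{n,\rm tan}|^2\dx\dt\to0 .
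\end{equation}
Then $\esssup_{(0,T)}\cE_n\to0$.
\end{Theorem}

For $\lambda=1$, the first term of \eqref{i9} already implies \eqref{r4}. Thus Theorem \ref{T3} contains \cite[Theorem 3.4]{FKM}.

\subsection{Polytropic and isentropic gases}

In the setting of \cite{FKM}, the first two theorems take the following form.

\begin{Corollary}[Polytropic gas]\label{Cor}
Let $\gamma>1$, and let $(\vr_E,e_E,\vu_E)\in C^1([0,T]\times\overline\Omega)$ solve \eqref{i1}, \eqref{i2}, with $\min\vr_E>0$ and $\min e_E>0$. Set $\vt_E=(\gamma-1)e_E$. Take the EOS \eqref{p3} with $Z_*>\max\vr_E\vt_E^{-1/(\gamma-1)}$, $\vr_*>\max\vr_E$, and any $b\ge0$.

Let $(\vr_n,\vt_n,\vu_n)$ be weak solutions with parameters $(\mu_n,\kappa_n,a_n)\to0$ satisfying \eqref{A} or \eqref{B}. Suppose that $\vr_{0,n}^{\pm1}$, $\vt_{0,n}^{\pm1}$, $\vu_{0,n}$ are uniformly bounded, and that
\[
\big(\vr_{0,n},\,e(\vr_{0,n},\vt_{0,n}),\,\vu_{0,n}\big)\to(\vr_E,e_E,\vu_E)(0,\cdot)\quad\text{in }L^1(\Omega).
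\]
Then
\[
\vr_n\to\vr_E,\quad\vr_n\vu_n\to\vr_E\vu_E,\quad\vr_ne(\vr_n,\vt_n)\to\vr_Ee_E\quad\text{in }L^\infty(0,T;L^1(\Omega))
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega$ is Lipschitz and \eqref{i5} holds;
\item[(ii)] $\Omega$ is of class $C^2$, \eqref{i6} holds, $\cK_n\to0$, and either $\gamma\ge3$ or $b>0$.
\end{itemize}
\end{Corollary}

The boundary layer argument also applies to the \emph{isentropic} system. Here $p=\vr^\gamma$, $H(\vr)=\vr^\gamma/(\gamma-1)$, $a=0$, and $\widetilde\mu>0$, $\widetilde\eta\ge0$ are constants. A finite energy weak solution is a pair $\vr\ge0$, $\vu\in L^2(0,T;W^{1,2}_0(\Omega))$ that satisfies \eqref{w1}, \eqref{w2} and
\begin{equation}\label{r5}
\Big[\int_\Omega\big(\tfrac12\vr|\vu|^2+H(\vr)\big)\dx\Big]_0^\tau+\mu\int_0^\tau\!\!\int_\Omega\Sv:\nabla\vu\dx\dt\le0\quad\text{for a.a. }\tau.
\end{equation}
In this case $\cE=\int_\Omega E\dx$, with $E=\frac12\vr|\vu-\vu_E|^2+H(\vr)-H'(\vr_E)(\vr-\vr_E)-H(\vr_E)$.

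\begin{Theorem}[Isentropic gas]\label{T4}
Let $\gamma\ge3$, and let $\Omega\subset R^3$ be a bounded $C^2$ domain. Let $(\vr_E,\vu_E)\in C^1([0,T]\times\overline\Omega)$ solve the isentropic Euler system, with $\min\vr_E>0$ and $\vu_E\cdot\vn|_{\partial\Omega}=0$. Let $(\vr_n,\vu_n)$ be finite energy weak solutions with $\mu_n\to0$ and $\cE_{0,n}\to0$. Then
\[
\esssup_{(0,T)}\cE_n\to0\quad\Longleftrightarrow\quad\mu_n\int_0^T\!\!\int_{\Omega_{\lambda\mu_n}}|\nabla\vu_n|^2\dx\dt\to0 .
\]
\end{Theorem}

\begin{Remark}
As in \cite{FKM}, the results apply to any weak solution and do not assert that one exists. The cases in which existence is known for \eqref{i4} are listed in \cite[Remark 3.3]{FKM}. They have $a>0$ and $b=0$.
\end{Remark}

\begin{Remark}
For $b>0$, the EOS \eqref{p3} obeys \eqref{i2} on the range of the Euler solution, but not at all densities. We do not know whether \eqref{r4} can be dropped when $b=0$ and $\gamma<3$. Nor do we claim that the region described by \eqref{A} and \eqref{B} is optimal.
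\end{Remark}

\section{Consistency of the approximation}\label{c}

In this section the boundary condition may be either \eqref{i5} or \eqref{i6}. We assume \eqref{A} or \eqref{B}, and $\omega\le\omega_0\le1$. The norm of $L^k(\Omega)$ is written $\|\cdot\|_k$.

\subsection{Uniform bounds}

By \eqref{w1} and \eqref{p6}, the total mass is at least $\frac12\int_\Omega\vr_E(0,\cdot)\dx$ if $\omega_0$ is small. From \eqref{w4}, \eqref{p2}, \eqref{p5}, and \eqref{w3} with $\phi=1$, we get
\begin{equation}\label{c1}
\esssup_{(0,T)}\Big(\cE+\int_\Omega\big(\vr|\vu|^2+\vr^\gamma+\vr\vt+p\big)\dx\Big)+\int_0^T\cD\dt\lesssim1 .
\end{equation}
The bound on $\vr\vt$ shows that, for a large constant $\vt_1$, at least half of the mass lies in $\{\vt\le\vt_1\}$. By the bound on $\vr^\gamma$, this set has measure $\gtrsim1$. The function $(\vt^{3/2}-\vt_1^{3/2})_+$ vanishes on it, so the Sobolev--Poincar\'e inequality and \eqref{p1} give
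\begin{equation}\label{c2}
\kappa\|\vt\|_9^3=\kappa\|\vt^{3/2}\|_6^2\lesssim\kappa+\cD .
\end{equation}
Next, $1/q=1/2+(1-\alpha)/8$. Hence Sobolev's embedding, \eqref{korn} with $r=\vr$, H\"older's inequality and \eqref{p1} give
\begin{equation}\label{c3}
\|\vu\|_{\frac{24}{7-3\alpha}}\lesssim1+\|\Dz\vu\|_q\lesssim1+\|\vt\|_4^{\frac{1-\alpha}2}(\cD/\mu)^{1/2}.
\end{equation}

\subsection{Consistency estimates}

The terms by which \eqref{i4} differs from the Euler system are measured by
\[
\cR(t)=\int_\Omega\Big(\mu|\Sv|+\kappa\frac{\widetilde\kappa}\vt|\nabla\vt|+a\vt^4+a\vt^3(1+|\vu|)\Big)\dx .
\]

\begin{Proposition}\label{Pc}
Let $\cB=\omega+\cE+(a+\cE)^{1/4}\cD$. For every $\ep>0$,
\[
\cR\le\ep\cD+c(\ep)\cB\quad\text{a.e. in }(0,T).
\]
In particular, $\int_0^T\cR\dt\lesssim1$.
\end{Proposition}

It suffices to bound each term of $\cR$ by a multiple of $\cB+\sqrt{\cB\cD}$. We use $\cE\lesssim1$ throughout.

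\subsubsection{Heat flux}

By \eqref{p4}, the hot region $\{\vt>\overline\vt\}$ has measure $\lesssim\cE$. H\"older's inequality on this region and \eqref{c2} yield
\begin{equation}\label{c4}
\kappa\int_\Omega(1+\vt^3)\dx\lesssim\kappa+\cE^{2/3}\kappa\|\vt\|_9^3\lesssim\kappa+\cE^{2/3}\cD\lesssim\cB .
\end{equation}
Therefore
\[
\kappa\int_\Omega\frac{\widetilde\kappa}\vt|\nabla\vt|\dx\le\Big(\kappa\int_\Omega\widetilde\kappa\dx\Big)^{1/2}\cD^{1/2}\lesssim\sqrt{\cB\cD}.
\]
This step needs no relation between the parameters.

\subsubsection{Viscous stress}

The quantity $\mu\vt^{1+\alpha}$ is at most $L(\kappa\vt^3)^{(1+\alpha)/3}$ under \eqref{A}, and at most $L(a\vt^4)^{(1+\alpha)/4}$ under \eqref{B}. In both cases \eqref{c4} gives
\[
\mu\int_\Omega(1+\vt^{1+\alpha})\dx\lesssim\mu+\int_{\{\vt>\overline\vt\}}(1+\kappa\vt^3+a\vt^4)\dx\lesssim\cB .
\]
By \eqref{p1} and the Cauchy--Schwarz inequality, $\mu\int_\Omega|\Sv|\dx\lesssim\sqrt{\cB\cD}$.

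\subsubsection{Radiation}

Clearly $a\int_\Omega(\vt^3+\vt^4)\dx\lesssim a+\cE$. For the entropy flux put $m=72/(17+3\alpha)$. By H\"older's inequality and \eqref{c3},
\[
a\int_\Omega\vt^3|\vu|\dx\lesssim a\|\vt\|_m^3+\sqrt{J\cD},\qquad J=\frac{a^2}\mu\|\vt\|_m^6\|\vt\|_4^{1-\alpha}.
\]
It remains to show that $a\|\vt\|_m^3+J\lesssim\cB$.

Under \eqref{B} we have $m\le4$. Hence $a\|\vt\|_m^3\lesssim a+\cE$, and
\[
J\lesssim\frac{a^{\frac{1+\alpha}4}}\mu\big(a\|\vt\|_4^4\big)^{\frac{7-\alpha}4}\lesssim\cE .
\]

Under \eqref{A} we interpolate. Since $m\le\frac{72}{13}$ and $\frac{13}{72}=\frac12(\frac14+\frac19)$, we have $\|\vt\|_m^2\lesssim\|\vt\|_4\|\vt\|_9$. By \eqref{c2},
\[
J\lesssim\frac{a^{1+\frac\alpha4}}{\mu\kappa}\big(a\|\vt\|_4^4\big)^{1-\frac\alpha4}\,\kappa\|\vt\|_9^3\lesssim\cE^{3/4}(\kappa+\cD)\lesssim\cB .
\]
The two parameter inequalities in \eqref{A} also imply $a^{3/4}\lesssim\kappa$, so
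\[
a\|\vt\|_m^3\lesssim\frac a\kappa(\kappa+\cD)\lesssim a+a^{1/4}\cD\le\cB .
\]
This proves Proposition \ref{Pc}. \qed

\section{Convergence}\label{C}

\subsection{Relative energy inequality}\label{rei}

We follow the computation of \cite{FN1}. As in \cite{BN}, we keep the contribution of the wall, here $\cF[\vu_E]$, as a separate term. Let $D_t=\partial_t+\vu_E\cdot\nabla$ and $\vw=\vu-\vu_E$. By \eqref{i1} and \eqref{i3},
\begin{equation}\label{C1}
D_t\vr_E=-\vr_E\Div\vu_E,\qquad\vr_ED_t\vu_E=-\nabla p_E,\qquad D_ts_E=0 .
\end{equation}
We combine \eqref{w4}, \eqref{w1} with $\phi=\frac12|\vu_E|^2-g_E$, \eqref{w3} with $\phi=\vt_E$, and the definition of $\cF[\vu_E]$. Using \eqref{C1} and the identities
\[
\mathrm dg=-s\,\mathrm d\vt+\frac{\mathrm dp}\vr,\qquad\frac{\mathrm d}{\mathrm dt}\int_\Omega p_E\dx=\int_\Omega(D_tp_E+p_E\Div\vu_E)\dx,
\]
we obtain
\begin{equation}\label{C2}
\Big[\cE-\frac{4a}3\int_\Omega\vt_E\vt^3\dx\Big]_0^\tau+\int_0^\tau\!\!\int_\Omega\vt_E\sigma\dx\dt\le\cF[\vu_E](\tau)+\int_0^\tau\!\!\int_\Omega(R_1+R_2+R_3)\dx\dt,
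\end{equation}
where
\begin{align*}
R_1&=-\vr\vw\otimes\vw:\nabla\vu_E-\vr(s-s_E)\vw\cdot\nabla\vt_E,\\
R_2&=(p_E-p)\Div\vu_E-\vr(s-s_E)D_t\vt_E+\Big(1-\frac\vr{\vr_E}\Big)D_tp_E,\\
R_3&=\mu\Sv:\nabla\vu_E+\kappa\frac{\widetilde\kappa}\vt\nabla\vt\cdot\nabla\vt_E-\frac a3\vt^4\Div\vu_E-\frac{4a}3\vt^3(\partial_t\vt_E+\vu\cdot\nabla\vt_E).
\end{align*}

We have $\int_\Omega|R_3|\dx\lesssim\cR$. By \eqref{p2} and \eqref{p4}, $|R_1|\lesssim\vr|\vw|^2+\vr|s-s_E|^2\lesssim E$.

Regard $R_2$ as a function of $(\vr,\vt)$. It vanishes at $(\vr_E,\vt_E)$, and so does its gradient. Indeed, \eqref{i3} implies the Maxwell relation $\vr^2\partial_\vr s=-\partial_\vt p$. Together with \eqref{C1}, this gives, at $(\vr_E,\vt_E)$,
\begin{align*}
\partial_\vt R_2&=-\partial_\vt p\,\Div\vu_E-\vr_E\,\partial_\vt s\,D_t\vt_E=-\vr_ED_ts_E=0,\\
\partial_\vr R_2&=\vr_E^{-1}\big(\partial_\vr p\,D_t\vr_E+\partial_\vt p\,D_t\vt_E-D_tp_E\big)=0 .
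\end{align*}
Taylor's formula and \eqref{p4} now yield $|R_2|\lesssim E$ in $\mathcal O$. Outside $\mathcal O$ we have $|R_2|\lesssim1+\vr e\lesssim E$.

Finally, $\frac{4a}3\vt_E\vt^3\le\frac a2\vt^4+ca$. Thus \eqref{C2} implies, for a.a.\ $\tau$,
\begin{equation}\label{C3}
\frac12\cE(\tau)+\underline\vt\int_0^\tau\cD\dt\le\cF[\vu_E](\tau)+c\Big(\omega+\int_0^\tau(\cE+\cR)\dt\Big).
\end{equation}

\subsection{A continuity argument}

\begin{Proposition}\label{Ps}
Suppose that, for some $\Xi\ge0$, some constant $C_1$, and a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{C4}
\cF[\vu_E](\tau)\le\frac14\cE(\tau)+C_1\Big(\omega+\Xi+\int_0^\tau(\cE+\cR)\dt\Big).
\end{equation}
There are $\omega_1,C>0$, depending on $C_1$, such that $\omega+\Xi\le\omega_1$ implies
\[
\esssup_{(0,T)}\cE+\int_0^T\cD\dt\le C(\omega+\Xi).
\]
\end{Proposition}

\begin{proof}
Insert \eqref{C4} in \eqref{C3} and apply Proposition \ref{Pc} with a small $\ep$. We find $c_0,C_2>0$ such that
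\[
\cE(\tau)+2c_0\int_0^\tau\cD\dt\le C_2\Big(\omega+\Xi+\int_0^\tau\big(\cE+(a+\cE)^{1/4}\cD\big)\dt\Big).
\]
Let $Y(\tau)$ be the right--hand side minus $c_0\int_0^\tau\cD\dt$. Then $Y$ is absolutely continuous, $Y(0)=C_2(\omega+\Xi)$, and $\cE(\tau)+c_0\int_0^\tau\cD\dt\le Y(\tau)$ for a.a.\ $\tau$.

Choose $\ep_0>0$ with $C_2(2\ep_0)^{1/4}\le c_0$. Then choose $\omega_1\le\ep_0$ with $C_2\exp(C_2T)\omega_1<\ep_0$. As long as $Y\le\ep_0$, we have
\[
Y'=C_2\cE+\big(C_2(a+\cE)^{1/4}-c_0\big)\cD\le C_2Y\quad\text{a.e.},
\]
and so $Y\le C_2\exp(C_2T)(\omega+\Xi)<\ep_0$. By continuity, this bound holds on all of $[0,T]$.
\end{proof}

Under the slip condition, $\cF[\vu_E]=0$ by \eqref{w2}. Taking $\Xi=0$ proves Theorem \ref{T1}.

\subsection{Boundary layer}\label{bl}

From now on $\Omega$ is of class $C^2$ and \eqref{i6} holds. We put
\[
\delta=\lambda\mu,
\]
and we may assume $\cK\le1$ and $\delta\le\min\{\delta_0,T\}$. After decreasing $\delta_0$, the domain satisfies the exterior ball condition with radius $\delta_0$. We fix a smooth function $\xi:[0,\infty)\to[0,1]$ with $\xi=1$ on $[0,\frac12]$ and $\xi=0$ on $[1,\infty)$.

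\subsubsection{Correctors}

\begin{Lemma}\label{Lv}
Let $\vv\in C^1([0,T]\times\overline\Omega;R^3)$ satisfy $\vv=\vu_E$ on $\partial\Omega$, $\vv=0$ where $d\ge\delta$, and $|\vv|+|\Div\vv|\lesssim1$. Suppose that, for some $f\ge0$,
\[
\big|\vr\vu\cdot\partial_t\vv+(\vr\vu\otimes\vu-\mu\Sv):\nabla\vv\big|\lesssim\vr|\vu|+\vr|\vu|^2+\mu|\Sv|+f .
\]
Then \eqref{C4} holds with $C_1\lesssim1$ and $\Xi=\int_0^T\!\int_\Omega f\dx\dt$.
\end{Lemma}

\begin{proof}
By \eqref{w2}, $\cF[\vu_E]=\cF[\vv]$. By \eqref{p5}, the space--time integrand in $\cF[\vv]$ is bounded by a multiple of $1_{\Omega_\delta}(1+E+a\vt^4+\mu|\Sv|+f)$. Also by \eqref{p5}, $|\vr\vu\cdot\vv|\le\frac14E+c1_{\Omega_\delta}$ at the times $0$ and $\tau$. The claim follows because $|\Omega_\delta|\lesssim\mu\le\omega$.
\end{proof}

\subsubsection{Velocity and pressure near the wall}

\begin{Lemma}\label{Lw}
Let $G=|\nabla\vu|+|\vu|/d$. Then
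\begin{align}
\mu\int_0^T\!\!\int_{\Omega_{\delta/2}}G^2\dx\dt&\lesssim\cK,\label{C5}\\
\int_0^T\!\!\int_{\Omega_{\delta/2}}\big(p+\vr u_N^2\big)\dx\dt&\lesssim\mu .\label{C6}
\end{align}
\end{Lemma}

\begin{proof}
Fix a time at which $\vu\in W^{1,q}_0(\Omega)$ and $\Sv\in L^2(\Omega_\delta)$, and extend $\vu$ by zero. Let $x_0\in\partial\Omega$. Mollifications of $\vu$ at scales below $\delta/8$ vanish on the ball $B(x_0+\frac\delta4\vn(x_0),\frac\delta8)$. Apply \eqref{korn} to them on $B(x_0,\frac{3\delta}4)$, rescaled to the unit ball, with $k=2$ and $r$ the indicator function of the smaller ball. In the limit we get
\[
\int_{B(x_0,3\delta/4)}\big(|\nabla\vu|^2+\delta^{-2}|\vu|^2\big)\dx\lesssim\int_{B(x_0,\delta)}|\Dz\vu|^2\dx .
\]
Let $x_0$ run through a maximal $\delta/4$--separated subset of $\partial\Omega$. The balls on the left cover $\Omega_{\delta/2}$, and those on the right have bounded overlap. By \eqref{p1},
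\[
\int_{\Omega_{\delta/2}}\big(|\nabla\vu|^2+\delta^{-2}|\vu|^2\big)\dx\lesssim\int_{\Omega_\delta}|\Sv|^2\dx .
\]
This controls $G$ where $d\ge\delta/4$. For $d<\delta/4$ we apply Hardy's inequality $\|\vv/d\|_2\lesssim\|\nabla\vv\|_2$ to $\vv=\xi(2d/\delta)\vu\in W_0^{1,2}(\Omega)$. Integration in time gives \eqref{C5}.

For \eqref{C6}, choose a smooth nondecreasing function $\theta$ that is constant on $[1,\infty)$ and satisfies $\theta(z)=z$ on $[0,\frac12]$. The field $\vv=\theta(d/\delta)\vN$ vanishes on $\partial\Omega$, and
\[
\nabla\vv=\delta^{-1}\theta'(d/\delta)\,\vN\otimes\vN+\theta(d/\delta)\nabla\vN .
\]
Use it in \eqref{w2}. By \eqref{c1},
\[
\frac1\delta\int_0^T\!\!\int_{\Omega_\delta}\theta'\Big(\frac d\delta\Big)\Big(\vr u_N^2+p+\frac a3\vt^4\Big)\dx\dt\lesssim1+\int_0^T\cR\dt+\frac\mu\delta\int_0^T\!\!\int_{\Omega_\delta}|\Sv|\dx\dt .
\]
The second term on the right is bounded by Proposition \ref{Pc}, and the third is $\lesssim\sqrt\cK$. All terms on the left are nonnegative, so \eqref{C6} follows.
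\end{proof}

\subsubsection{Good and bad cells}

Assume \eqref{r1}. Then \eqref{c1} and \eqref{C6} give
\begin{equation}\label{C7}
\esssup_{(0,T)}\|\vr\|_3\lesssim1,\qquad\int_0^T\!\!\int_{\Omega_{\delta/2}}\vr^3\dx\dt\lesssim\mu .
\end{equation}

By Whitney's theorem \cite[Chapter VI]{Stein}, $\Omega$ is a union of closed cubes $Q$ with disjoint interiors whose diameters $h$ satisfy $h\le\operatorname{dist}(Q,\partial\Omega)\le4h$. Let $Q^*$ be the concentric cube dilated by the factor $9/8$. Then $h\le d\le5h$ on $Q$, and $h/2\le d\le6h$ on $Q^*$. We keep only the cubes with $h\le\delta/20$. They cover $\{0<d\le\delta/20\}$ and satisfy $Q^*\subset\Omega_{\delta/2}$.

For each such cube, divide $[0,T]$ into closed intervals $I$ of equal length between $h/2$ and $h$. We call $W=I\times Q$ a \emph{cell} of size $h_W=h$, and we write $W^*=I\times Q^*$. Let $3I$ be the concentric interval of triple length. Since $d\approx h$ on $Q^*$, a comparison of volumes shows that the sets $3I\times Q^*$ have bounded overlap. It also shows that each of them meets a bounded number of cells, all of size comparable to $h$.

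A cell is \emph{good} if
\begin{equation}\label{C8}
\iint_{W^*}\Big(G^2+\frac{h_W}{\mu^3}\vr^3\Big)\dx\dt\le h_W^2,
\end{equation}
and \emph{bad} otherwise.

\begin{Lemma}\label{Lc}
The bad cells satisfy
\begin{equation}\label{C9}
\mu\sum_{W\ \rm bad}h_W^2\lesssim1 .
\end{equation}
For a cell $W=I\times Q$, let $\Lambda_W=\mu$ if $W$ is good and $\Lambda_W=1$ if $W$ is bad. Then
\begin{gather}
\esssup_{t\in I}\|\vr(t)\|_{L^{3/2}(Q)}\lesssim\Lambda_Wh_W,\label{C10}\\
\frac1{h_W}\iint_W\vr\big(|\vu|^2+|\vu|\big)\dx\dt\lesssim\Lambda_W\Big(\|G\|_{L^2(W)}^2+h_W\|G\|_{L^2(W)}\Big).\label{C11}
\end{gather}
\end{Lemma}

\begin{proof}
By bounded overlap, \eqref{C5} and \eqref{C7},
\[
\mu\sum_{W\ \rm bad}h_W^2\lesssim\int_0^T\!\!\int_{\Omega_{\delta/2}}\Big(\mu G^2+\frac\delta{\mu^2}\vr^3\Big)\dx\dt\lesssim\cK+1 .
\]
This is \eqref{C9}.

Write $h=h_W$. On a bad cell, \eqref{C10} follows from $\|\vr\|_{L^{3/2}(Q)}\le|Q|^{1/3}\|\vr\|_3\lesssim h$.

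On a good cell we use the equation of continuity. In $(0,T)\times\Omega_{\delta/2}$ the functions $\vr$, $\vu$, $\nabla\vu$ are square integrable. By the renormalization lemma of DiPerna and Lions \cite{DL}, this implies
\[
\partial_tF(\vr)+\Div(F(\vr)\vu)+\big(\vr F'(\vr)-F(\vr)\big)\Div\vu=0
\]
in the sense of distributions there, for every $F\in C^1[0,\infty)$ with compactly supported derivative. Since $\vr^{3/2}\in L^2$, dominated convergence extends this to $F(\vr)=\vr^{3/2}$.

Take a smooth function $0\le\phi\le1$ supported in $Q^*$, with $\phi=1$ on $Q$ and $|\nabla\phi|\lesssim1/h$. The function $y(t)=\int\phi\vr^{3/2}\dx$ satisfies
\[
|y'|=\Big|\int\vr^{3/2}\Big(\vu\cdot\nabla\phi-\frac12\phi\Div\vu\Big)\dx\Big|\lesssim\int_{Q^*}\vr^{3/2}G\dx .
\]
By \eqref{C8} and $|W^*|\approx h^4$,
\[
\esssup_Iy\le\int_I\Big(\frac y{|I|}+|y'|\Big)\dt\lesssim\|\vr^{3/2}\|_{L^2(W^*)}\big\|h^{-1}+G\big\|_{L^2(W^*)}\lesssim(\mu^3h)^{1/2}\,h=(\mu h)^{3/2}.
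\]
This proves \eqref{C10}.

Finally, Sobolev's inequality on $Q$ gives
\[
\|\vu\|_{L^6(Q)}\lesssim\|\nabla\vu\|_{L^2(Q)}+h^{-1}\|\vu\|_{L^2(Q)}\lesssim\|G\|_{L^2(Q)}.
\]
Hence, by H\"older's inequality,
\[
\int_Q\vr\big(|\vu|^2+|\vu|\big)\dx\lesssim\|\vr\|_{L^{3/2}(Q)}\Big(\|G\|^2_{L^2(Q)}+h^{1/2}\|G\|_{L^2(Q)}\Big).
\]
Integrating over $I$, and using \eqref{C10} and $|I|\le h$, we obtain \eqref{C11}.
\end{proof}

\subsubsection{A corrector that avoids the bad cells}

For each cell $W=I\times Q$, choose a smooth function $\chi_W:R\times R^3\to[0,1]$ supported in $3I\times Q^*$, with $\chi_W=1$ on $W$ and $|\nabla^k_{t,x}\chi_W|\lesssim h_W^{-k}$ for $k=1,2$. For $\ell>0$, to be chosen later, define the finite product
\[
\zeta=\xi\Big(\frac{20d}\delta\Big)\prod_{W\ {\rm bad},\ h_W\ge\ell}(1-\chi_W).
\]
Then $\zeta\in C^2([0,T]\times\overline\Omega)$, $\zeta=1$ near $\partial\Omega$, and $\zeta=0$ for $d\ge\delta/20$. By bounded overlap,
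\begin{equation}\label{C12}
|\nabla_{t,x}^k\zeta|\lesssim d^{-k},\qquad k=0,1,2 .
\end{equation}
Here and below the constants do not depend on $\ell$.

Call a cell \emph{active} if $\zeta$ is not constant on it. The first and second derivatives of $\zeta$ vanish a.e.\ outside the active cells. Since $\zeta=0$ on every bad cell of size at least $\ell$,
\begin{equation}\label{C13}
\text{an active cell is either good or of size less than }\ell .
\end{equation}
An active cell must meet $\{\delta/40\le d\le\delta/20\}$ or the support of $\chi_{W'}$ for some bad cell $W'$. Cells of the first kind have size $\approx\delta$ and lie in $[0,T]\times\Omega_{\delta/2}$, so there are $\lesssim\delta^{-3}$ of them. Each bad cell $W'$ accounts for a bounded number of cells of the second kind, all of size $\approx h_{W'}$. By \eqref{C9},
\begin{equation}\label{C14}
\mu\sum_{W\ \rm active}h_W^2\lesssim\frac\mu\delta+\mu\sum_{W'\ \rm bad}h_{W'}^2\lesssim1 .
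\end{equation}

The field $\zeta\vu_E$ may have a large divergence. Following Kato \cite{Kato}, we therefore cut off a stream function instead. We set
\[
\psi=\zeta\,d,\qquad\vv=(\vN\cdot\nabla\psi)\,\vu_E-(\vu_E\cdot\nabla\psi)\,\vN .
\]
This field is of class $C^1$ and vanishes for $d\ge\delta/20$. Near the wall $\nabla\psi=\vN$, so $\vv=\vu_E$ on $\partial\Omega$.

By \eqref{C12}, $\nabla\psi=\zeta\vN+d\,\nabla\zeta$ is bounded. In components, $v_i=\sum_jA_{ij}\partial_j\psi$, where $A_{ij}=u_{E,i}N_j-N_iu_{E,j}$ is antisymmetric and of class $C^1$. The second derivatives of $\psi$ thus cancel in the divergence:
\[
\Div\vv=\sum_{i,j}(\partial_iA_{ij})\,\partial_j\psi .
\]
Consequently,
\[
|\vv|+|\Div\vv|\lesssim1,\qquad|\nabla_{t,x}\vv|\lesssim1+|\nabla_{t,x}\zeta|+d\,|\nabla^2_{t,x}\zeta|\lesssim1+\sum_{W\ \rm active}\frac{1_W}{h_W}\quad\text{a.e.}
\]
Lemma \ref{Lv} shows that \eqref{C4} holds with
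\[
\Xi=\sum_{W\ \rm active}\frac1{h_W}\iint_W\big(\mu|\Sv|+\vr|\vu|^2+\vr|\vu|\big)\dx\dt .
\]

\subsubsection{Proof of Theorem \ref{T2}}

Since $|W|\approx h_W^4$, the Cauchy--Schwarz inequality and \eqref{C14} bound the viscous part of $\Xi$ by a multiple of
\[
\mu\sum_{W\ \rm active}h_W\|\Sv\|_{L^2(W)}\le\Big(\mu\sum_{W\ \rm active}h_W^2\Big)^{1/2}\cK^{1/2}\lesssim\sqrt\cK .
\]
The remaining part is split according to \eqref{C13}. By \eqref{C11}, \eqref{C5} and \eqref{C14}, the good active cells contribute at most a multiple of
\[
\mu\sum_{W\ \rm active}\Big(\|G\|^2_{L^2(W)}+h_W\|G\|_{L^2(W)}\Big)\lesssim\cK+\sqrt\cK .
\]
For $\ell<\delta/10$, the bad active cells lie in $[0,T]\times\Omega_{5\ell}\subset[0,T]\times\Omega_{\delta/2}$. By \eqref{C11} and \eqref{C14}, they contribute at most a multiple of
\[
\Gamma_\ell+(\Gamma_\ell/\mu)^{1/2},\qquad\Gamma_\ell=\int_0^T\!\!\int_{\Omega_{5\ell}}G^2\dx\dt .
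\]
The weak solution is fixed, so $\Gamma_\ell\to0$ as $\ell\to0$ by \eqref{C5}. We choose $\ell$ such that $\Gamma_\ell\le\mu^3$. Then $\Xi\lesssim\sqrt\cK+\mu$, and Proposition \ref{Ps} gives \eqref{r2}.

For the converse, take $\phi=1$ in \eqref{w3}. The integral $\int_\Omega\vr_Es_E\dx$ is constant in time by \eqref{C1}. Hence \eqref{p6} and \eqref{c1} yield
\[
\int_0^\tau\cD\dt\le\Big[\int_\Omega\Big(\vr s-\vr_Es_E+\frac{4a}3\vt^3\Big)\dx\Big]_0^\tau\lesssim\Big(\omega+\esssup_{(0,T)}\cE\Big)^{1/2}.
\]
By \eqref{p1}, $\cK\le c(\vt^*)\int_0^T\cD\dt$, and \eqref{r3} follows. \qed

\subsubsection{Proof of Theorem \ref{T3}}

We omit the index $n$. Here the corrector $\vv=\xi(2d/\delta)\vu_E$ of \cite{Sue,BN} suffices. As $|\vu_E\cdot\vN|\lesssim d$, its divergence is bounded. The singular part of $\vr\vu\otimes\vu:\nabla\vv$ is
\[
\frac2\delta\,\xi'\Big(\frac{2d}\delta\Big)\,\vr u_N\big(\vu_{\rm tan}\cdot\vu_E+u_N\,\vu_E\cdot\vN\big),
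\]
and the second summand contributes $O(\vr|\vu|^2)$. Hence Lemma \ref{Lv} applies with
\[
\Xi=\frac1\delta\int_0^T\!\!\int_{\Omega_{\delta/2}}\big(\mu|\Sv|+\vr|u_N||\vu_{\rm tan}|\big)\dx\dt .
\]
By \eqref{C6} and the Cauchy--Schwarz inequality,
\[
\Xi\lesssim\sqrt\cK+\sqrt\cL,\qquad\cL=\frac1\mu\int_0^T\!\!\int_{\Omega_{\delta/2}}\vr|\vu_{\rm tan}|^2\dx\dt .
\]
Let $M'\ge M$. The set $\{\vr\le M'\}$ contributes $\lesssim M'\cK$ to $\cL$, by \eqref{C5}. The set $\{\vr>M',\,|\vu|\le M\}$ contributes $\lesssim M^2(M')^{1-\gamma}$, by \eqref{p2} and \eqref{C6}. The rest tends to zero by \eqref{r4}. Letting first $n\to\infty$ and then $M'\to\infty$, we get $\Xi_n\to0$. Proposition \ref{Ps} completes the proof. \qed

\subsection{The polytropic and isentropic cases}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Lemma \ref{Leos} and the choice of $Z_*$ and $\vr_*$, the triple $(\vr_E,\vt_E,\vu_E)$ is a strong Euler solution for the EOS \eqref{p3}. The pairs $(\vr_{0,n},\vt_{0,n})$ range in a compact rectangle, on which $\partial_\vt e\gtrsim1$. Hence $\vt_{0,n}\to\vt_E(0,\cdot)$ in $L^1(\Omega)$, and bounded convergence gives $\cE_{0,n}\to0$. Theorem \ref{T1} in case (i), and Theorem \ref{T2} in case (ii), yield $\esssup\cE_n\to0$. The conclusion follows from \eqref{p6}.
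\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Set
\[
\omega=\cE_0+\mu,\qquad\cD=\mu\int_\Omega\Sv:\nabla\vu\dx,\qquad\cR=\mu\int_\Omega|\Sv|\dx .
\]
The bounds \eqref{p5} and \eqref{p6} hold with $\vr e=H(\vr)$ and $s=0$. The bounds \eqref{c1}, without the term $\vr\vt$, follow from \eqref{r5}. Since the viscosities are constant, $\cR\le\ep\cD+c(\ep)\mu$, which replaces Proposition \ref{Pc}.

Combine \eqref{r5}, \eqref{w1} with $\phi=\frac12|\vu_E|^2-H'(\vr_E)$, and the definition of $\cF[\vu_E]$. As in Section \ref{rei}, we get
\begin{multline*}
[\cE]_0^\tau+\int_0^\tau\cD\dt\le\cF[\vu_E](\tau)+\int_0^\tau\!\!\int_\Omega(\mu\Sv-\vr\vw\otimes\vw):\nabla\vu_E\dx\dt\\
-\int_0^\tau\!\!\int_\Omega\big(p(\vr)-p'(\vr_E)(\vr-\vr_E)-p(\vr_E)\big)\Div\vu_E\dx\dt .
\end{multline*}
Since $p=(\gamma-1)H$, this implies \eqref{C3} with $\underline\vt=1$. Proposition \ref{Ps} and the proof of \eqref{r2} in Section \ref{bl} use only these facts, together with \eqref{w1}, \eqref{w2}, \eqref{r1}, and $|\Dz\vu|\lesssim|\Sv|$. Thus \eqref{r2} holds. As $|\Sv|\lesssim|\nabla\vu|$, Kato's condition is sufficient.

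Conversely, the Euler solution conserves its total energy, and the energy densities of the two solutions differ by $O(\sqrt E+E)$. If $\esssup\cE_n\to0$, then \eqref{r5} gives $\int_0^T\cD_n\dt\to0$. For $\vu\in W_0^{1,2}(\Omega)$, integration by parts shows that $\|\nabla\vu\|_2^2\le2\|\Dz\vu\|_2^2$. Hence $\mu_n\int_0^T\!\int_\Omega|\nabla\vu_n|^2\dx\dt\to0$.
\end{proof}

\end{document}
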